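\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Comparing Newton strata by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Schremmer, the Newton strata in the Iwahori double coset of a normalized $(J,w,\sigma)$-alcove element correspond bijectively to those in an Iwahori double coset of a Levi subgroup, with equal Newton points. We give a short proof. It uses the Iwahori factorization, Kottwitz's description of $\sigma$-conjugacy classes, and the fact that a decreasing sequence of non-empty compact sets has a common point.
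\end{abstract}

Let $F$ be a non-archimedean local field of any characteristic, with uniformizer $\varpi$. We write $F_n$ for its unramified extension of degree $n$, $\breve F$ for the completion of $\bigcup_n F_n$, and $\sigma$ for the Frobenius of $\breve F$ over $F$. Let $G$ be a connected reductive group over $F$, taken to be quasi-split as in \cite{Sch23}. Algebraic groups and their groups of $\breve F$-points will be denoted by the same letter.

Fix a maximal torus and a Borel subgroup $T\subseteq B$ defined over $F$. They determine the relative roots, positive roots and simple roots $\Phi\supseteq\Phi^+\supseteq\Delta$ of $G_{\breve F}$, the root subgroups $U_\alpha$ and the Weyl group $W$. In the apartment of $T$, take a $\sigma$-stable special vertex as origin, and let $I$ be the $\sigma$-stable Iwahori subgroup of the antidominant alcove at this vertex. The double cosets $IxI$ are indexed by the elements $x$ of $\widetilde W=X_\ast(T)_{\Gamma_0}\rtimes W$, where $\Gamma_0$ is the absolute Galois group of $\breve F$. We write $\dot x\in G$ for a lift of $x$.

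Denote by $B(G)$ the set of $\sigma$-conjugacy classes $[b]_G=\{h^{-1}b\sigma(h)\mid h\in G\}$. Each class has a Kottwitz point $\kappa_G(b)$ and a dominant Newton point $\nu_G(b)\in X_\ast(T)_{\Gamma_0}\otimes\mathbb Q$. The Newton strata of $IxI$, or equivalently the non-empty affine Deligne-Lusztig varieties attached to $x$, are indexed by
\begin{align*}
B(G)_x=\{[b]_G\in B(G)\mid [b]_G\cap IxI\neq\emptyset\}.
\end{align*}
For the following elements, this set can be computed in a Levi subgroup.

\begin{definition}[{\cite[Section~3.3]{GHN15}, \cite[Section~4]{Vie21}}]\label{def:alcove}
Let $J\subseteq\Delta$ be $\sigma$-stable, with root system $\Phi_J$, Weyl group $W_J$ and standard Levi subgroup $M$, and let $w\in W$. An element $x\in\widetilde W$ is a \emph{$(J,w,\sigma)$-alcove element} if
\begin{enumerate}[(a)]
\item $\tilde x:=w^{-1}x\sigma(w)$ belongs to $\widetilde W_M=X_\ast(T)_{\Gamma_0}\rtimes W_J$, and
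\item $U_{w\alpha}\cap \dot xI\dot x^{-1}\subseteq I$ for every $\alpha\in\Phi^+\setminus\Phi_J$.
\end{enumerate}
It is \emph{normalized} if moreover $w$ is the shortest element of $wW_J$.
\end{definition}

We define $B(M)_{\tilde x}$, $\kappa_M$ and $\nu_M$ as for $G$, using $I\cap M$ and $B\cap M$. The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[{Schremmer \cite[Theorem~2]{Sch23}}]\label{thm:main}
For every normalized $(J,w,\sigma)$-alcove element $x$, the assignment $[b]_M\mapsto[b]_G$ is a bijection
\begin{align*}
B(M)_{\tilde x}\longrightarrow B(G)_x,
\end{align*}
and $\nu_M(b)=\nu_G(b)$ for all $[b]_M\in B(M)_{\tilde x}$.
\end{theorem}

Schremmer's proof runs the Deligne-Lusztig reduction \cite{GH10} in $G$ and $M$ simultaneously. It rests on the theorem of He-Nie on minimal length elements in affine Weyl groups \cite{HN14}, and on their comparison of reduction steps and of minimal length elements in $\widetilde W$ and $\widetilde W_M$ \cite{HN15}.

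For split groups in equal characteristic, the bijection is due to G\"ortz-Haines-Kottwitz-Reuman \cite[Corollary~2.1.3(b)]{GHKR10}. They get injectivity by noting that the isocrystal on the Lie algebra of the unipotent radical has a stable lattice, hence non-negative slopes. The dominance argument below is their idea, carried out in the group. They deduce surjectivity from a finer theorem on $\sigma$-conjugacy under $I$ \cite[Theorem~2.1.2]{GHKR10}, which G\"ortz-He-Nie extended to tamely ramified groups \cite[Theorem~3.3.1]{GHN15}. That theorem is proved by successive approximation along a generic Moy-Prasad filtration, solving equations of Lang type on the graded pieces of further filtrations.

Our proof uses none of these results, and its new part is the argument for surjectivity. After a conjugation supplied by compactness, an element of the double coset and its $M$-component have the same twisted powers modulo an Iwahori subgroup. They therefore have the same Newton point. This avoids both the combinatorics of $\widetilde W$ and the approximation process. It gives $\sigma$-conjugacy under $G$, as Theorem~\ref{thm:main} requires; we do not reprove the finer theorem on $\sigma$-conjugacy under $I$.

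We recall the two standard inputs. Let $P=MN\supseteq B$ be the standard parabolic subgroup with Levi factor $M$, and let $\overline P=M\overline N$ be its opposite. Both are defined over $F$.

\medskip\noindent\emph{Iwahori factorization} (\cite[5.2.4]{BT84}, \cite[Lemma~4.1.1]{HR10}). Let $K$ be the Iwahori subgroup of an alcove in the apartment of $T$, and put $K_H=K\cap H$ for $H\subseteq G$. Then
\begin{align*}
K=K_NK_MK_{\overline N}.
\end{align*}
Here $K_M$ is the Iwahori subgroup of $M$ whose alcove contains that of $K$, and the groups $K_N,K_{\overline N}$ are generated by their intersections with the root subgroups. The groups $K\cap U_{\pm\alpha}$ are determined by the two walls parallel to $\ker\alpha$ that enclose the alcove. So for a second such group $K'$, we have $K'\cap U_\alpha\subseteq K$ if and only if $K\cap U_{-\alpha}\subseteq K'$.

\medskip\noindent\emph{Kottwitz's description of $B(H)$, for $H\in\{G,M\}$} (\cite[Section~4]{Kot85}, \cite[4.13]{Kot97}; cf.\ \cite[Section~7]{HV11} for equal characteristic). We work in $G\rtimes\langle\sigma\rangle$, where $\sigma$-conjugation of $b\in H$ becomes ordinary conjugation of $g=b\sigma$. We write $\kappa_H(g)$ and $\nu_H(g)$ for the invariants of $b$. These two invariants determine the $H$-conjugacy class of $g$, and $\kappa_H$ is a homomorphism on $H$ that is trivial on all Iwahori subgroups. View $\nu=\nu_H(g)$ as a Galois invariant rational cocharacter of $T$. Then there is $c\in H$ such that
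\begin{align}\label{eq:power}
g^n=c\,\varpi^{n\nu}\sigma^n\,c^{-1}
\end{align}
for all sufficiently divisible $n$, where $\varpi^{n\nu}=(n\nu)(\varpi)\in T(F)$.\footnote{This is \cite[4.3]{Kot85}, with the cocharacter made dominant by an element of $H(F_n)$. In any characteristic, it also follows from the classification over $F_n$. Indeed, $g^n$ and $\varpi^{n\nu}\sigma^n$ have the same Newton point, so their Kottwitz points differ by a torsion element, which disappears on replacing $n$ by a multiple.} Limits in $n$ are always taken over such integers.

In particular, the Newton point is a growth rate, as in \cite[Section~1.4]{Kat79}. Let $g\in G\sigma$ and $\nu=\nu_G(g)$. For a dominant character $\chi$ of $T$, let $\|\cdot\|_\chi$ be an operator norm in the irreducible representation of highest weight $\chi$, over a finite extension of $\breve F$ that splits $G$. We have $g^{-n}\sigma^n=c\,\varpi^{-n\nu}\sigma^{-n}(c)^{-1}$, and the elements $\sigma^{-n}(c)^{\pm1}$ form a bounded set because $\sigma$ preserves absolute values. As $\chi$ maximizes $\langle\nu,\cdot\rangle$ among the weights of the representation,
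\begin{align}\label{eq:growth}
\lim_{n\to\infty}\|g^{-n}\sigma^n\|_\chi^{1/n}=|\varpi|^{-\langle\nu_G(g),\chi\rangle}.
\end{align}
These limits, for varying $\chi$, determine $\nu_G(g)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\begin{align*}
K=\dot w^{-1}I\dot w,\qquad f_0=\dot w^{-1}\dot x\,\sigma(\dot w)\,\sigma\in M\sigma,\qquad D=Kf_0K,\qquad D_M=K_Mf_0K_M.
\end{align*}
Since $x$ is normalized, $w$ sends the positive roots of $\Phi_J$ to positive roots. Hence no wall of $M$ separates the alcoves of $K$ and $I$, and $K_M=I\cap M$. Thus
\begin{align*}
D=\dot w^{-1}(IxI\sigma)\dot w,\qquad D_M=(I\cap M)\,\tilde x\,(I\cap M)\,\sigma.
\end{align*}
So $B(G)_x$ is the set of $G$-conjugacy classes meeting $D$, and $B(M)_{\tilde x}$ is the set of $M$-conjugacy classes meeting $D_M$. As $D_M\subseteq D$, the map in the theorem is well defined.

Let $K'=f_0Kf_0^{-1}=\dot w^{-1}\dot xI\dot x^{-1}\dot w$. Condition (b) of Definition~\ref{def:alcove} says that $K'_N\subseteq K_N$, or equivalently that $K_{\overline N}\subseteq K'_{\overline N}$. Since $f_0$ normalizes $N$ and $\overline N$, and $K_M$ normalizes $K_N$ and $K_{\overline N}$, we get
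\begin{align}\label{eq:contract}
fK_Nf^{-1}\subseteq K_N,\qquad f^{-1}K_{\overline N}f\subseteq K_{\overline N}\qquad\text{for all }f\in D_M.
\end{align}
Factoring the left and then the right copy of $K$ in $D$ now gives
\begin{align}\label{eq:factor}
D=K_NK_Mf_0K=K_ND_MK_{\overline N}.
\end{align}

\emph{Newton points and injectivity.} Let $f\in D_M$ and $\nu=\nu_M(f)$, and choose $c\in M$ as in \eqref{eq:power} for $f$. Given $\alpha\in\Phi^+\setminus\Phi_J$, pick $u\neq1$ in the open subgroup $U_\alpha\cap c^{-1}K_Nc$ of $U_\alpha$. By \eqref{eq:contract},
\begin{align*}
\sigma^n(\varpi^{n\nu}u\,\varpi^{-n\nu})=c^{-1}f^n(cuc^{-1})f^{-n}c\in c^{-1}K_Nc.
\end{align*}
Hence $\varpi^{n\nu}u\,\varpi^{-n\nu}$ stays bounded as $n\to\infty$, which forces $\langle\nu,\alpha\rangle\geq0$. So the $M$-dominant element $\nu$ is $G$-dominant, that is, $\nu_M(f)=\nu_G(f)$.

Two classes in $B(M)_{\tilde x}$ with the same image therefore have the same $\nu_M$. They also have the same $\kappa_M$, which is constant on $D_M$. Hence they are equal.

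\emph{Surjectivity.} Let $g\in D$. We have to show that $g$ is $G$-conjugate to an element of $D_M$, and we may freely replace $g$ by a $K$-conjugate.

The group $G\rtimes\langle\sigma\rangle$ acts on $G/\overline P$, and the base point $e$ is fixed by $\overline P$ and $\sigma$. The map $N\to G/\overline P$, $u\mapsto ue$, is an open immersion defined over $F$. Consider
\begin{align*}
Y=Ke=K_Ne.
\end{align*}
By \eqref{eq:factor} we have $gY\subseteq De=Y$, so $Y\supseteq gY\supseteq g^2Y\supseteq\cdots$.

These sets have a common point. To see this, take $c\in G$ as in \eqref{eq:power} for $g$. By smoothness and Hensel's lemma, $\bigcup_nG(F_n)$ is dense in $G$, so it meets the open set $Kc$. After a $K$-conjugation, we may thus fix an $n$ for which \eqref{eq:power} holds with $c\in G(F_n)$. Then $g^n\in G(F_n)\sigma^n$. The $F_n$-rational points of $Y$ form the non-empty compact set $Y_n=(K\cap N(F_n))e$, which $g^n$ maps continuously into itself. The decreasing compact sets $g^{nj}Y_n$, $j\geq0$, have a common point, and this point lies in every $g^kY$.

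Write the common point as $he$ with $h\in K$. Replacing $g$ by $h^{-1}gh$, we achieve
\begin{align}\label{eq:base}
e\in g^kY\qquad\text{for all }k\geq0.
\end{align}
Now use \eqref{eq:factor} to write $g=uf\bar u$ with $u\in K_N$, $f\in D_M$ and $\bar u\in K_{\overline N}$. We claim that
\begin{align}\label{eq:same}
g^kK=f^kK\qquad\text{for all }k\geq0.
\end{align}
This is trivial for $k=0$. If it holds for $k-1$, then the second inclusion in \eqref{eq:contract} gives
\begin{align*}
g^kK=uf\bar uf^{k-1}K=uf^kK.
\end{align*}
Since $f$ fixes $e$, condition \eqref{eq:base} becomes $e\in uf^kK_Ne=u(f^kK_Nf^{-k})e$. Both $u$ and $f^kK_Nf^{-k}$ lie in $N$, and the stabilizer of $e$ in $N$ is trivial. Hence $u\in f^kK_Nf^{-k}$, so $uf^kK=f^kK$. This proves the claim.

By \eqref{eq:same}, we have $g^{-k}\sigma^k\in Kf^{-k}\sigma^k$ for all $k\geq0$. As $K$ is a bounded group, \eqref{eq:growth} yields $\nu_G(g)=\nu_G(f)$. Moreover $\kappa_G(g)=\kappa_G(f)$, because $\kappa_G$ is constant on $D$. Hence $g$ is $G$-conjugate to $f\in D_M$.
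\end{proof}

We record the consequence through which the theorem is applied in \cite{Sch23}.

\begin{corollary}[{\cite[Corollary~3]{Sch23}}]\label{cor:congruence}
For any $(J,w,\sigma)$-alcove element $x$, the Newton points of the classes in $B(G)_x$ lie in a single coset of $\mathbb Q\Phi_J^\vee$.
\end{corollary}
\begin{proof}
Conditions (a) and (b) of Definition~\ref{def:alcove} depend only on $wW_J$, so we may assume that $x$ is normalized. By Theorem~\ref{thm:main}, the Newton points in question are the $\nu_M(b)$ with $[b]_M\in B(M)_{\tilde x}$. The class of $\nu_M(b)$ modulo $\mathbb Q\Phi_J^\vee$ is determined by $\kappa_M(b)=\kappa_M(\tilde x)$.
\end{proof}

Schremmer combines Corollary~\ref{cor:congruence} with \cite[Theorem~A]{GHN15} to prove Lim's conjecture \cite{Lim23} on the non-emptiness of the basic Newton stratum; see \cite[Proposition~5]{Sch23}.

\begin{thebibliography}{GHKR10}

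\bibitem[BT84]{BT84}
F.~Bruhat and J.~Tits. \emph{Groupes r\'eductifs sur un corps local. II}. Publ. Math. IH\'ES 60 (1984), 5--184.

\bibitem[GHKR10]{GHKR10}
U.~G\"ortz, T.~J.~Haines, R.~E.~Kottwitz and D.~C.~Reuman. \emph{Affine Deligne-Lusztig varieties in affine flag varieties}. Compos. Math. 146 (2010), 1339--1382.

\bibitem[GH10]{GH10}
U.~G\"ortz and X.~He. \emph{Dimensions of affine Deligne-Lusztig varieties in affine flag varieties}. Doc. Math. 15 (2010), 1009--1028.

\bibitem[GHN15]{GHN15}
U.~G\"ortz, X.~He and S.~Nie. \emph{$P$-alcoves and nonemptiness of affine Deligne-Lusztig varieties}. Ann. Sci. \'Ec. Norm. Sup\'er. (4) 48 (2015), 647--665.

\bibitem[HR10]{HR10}
T.~J.~Haines and S.~Rostami. \emph{The Satake isomorphism for special maximal parahoric Hecke algebras}. Represent. Theory 14 (2010), 264--284.

\bibitem[HV11]{HV11}
U.~Hartl and E.~Viehmann. \emph{The Newton stratification on deformations of local $G$-shtukas}. J. Reine Angew. Math. 656 (2011), 87--129.

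\bibitem[HN14]{HN14}
X.~He and S.~Nie. \emph{Minimal length elements of extended affine Weyl groups}. Compos. Math. 150 (2014), 1903--1927.

\bibitem[HN15]{HN15}
X.~He and S.~Nie. \emph{$P$-alcoves, parabolic subalgebras and cocenters of affine Hecke algebras}. Selecta Math. (N.S.) 21 (2015), 995--1019.

\bibitem[Kat79]{Kat79}
N.~M.~Katz. \emph{Slope filtration of $F$-crystals}. Ast\'erisque 63 (1979), 113--163.

\bibitem[Kot85]{Kot85}
R.~E.~Kottwitz. \emph{Isocrystals with additional structure}. Compos. Math. 56 (1985), 201--220.

\bibitem[Kot97]{Kot97}
R.~E.~Kottwitz. \emph{Isocrystals with additional structure. II}. Compos. Math. 109 (1997), 255--339.

\bibitem[Lim23]{Lim23}
D.~G.~Lim. \emph{Nonemptiness of single affine Deligne-Lusztig varieties}. 2023. arXiv:2302.04976.

\bibitem[Sch23]{Sch23}
F.~Schremmer. \emph{Newton strata in Levi subgroups}. 2023. arXiv:2305.00683.

\bibitem[Vie21]{Vie21}
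E.~Viehmann. \emph{Minimal Newton strata in Iwahori double cosets}. Int. Math. Res. Not. IMRN (2021), 5349--5365.

\end{thebibliography}
\end{document}
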